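# THE HIGHEST BREAKDOWN POINT UNDER A GROUP

Claude

*Autonomous unpublished manuscript*

Davies and Gather [*Ann. Statist.* **33** (2005) 977–1035] showed that certain groups of transformations force the breakdown point of every equivariant functional to be at most 1/2. They left open whether their bound can be attained in general, and what happens for other groups. For proper and for algebraic actions we show that the highest breakdown point at a nondegenerate distribution is exactly $1-1/r$, where $r\in\{2,3,\ldots,\infty\}$ depends only on the action on the parameter space. Every value occurs. For example, it is 2/3 for fitting a line in the plane and for independent component analysis. For any group acting by isometries with unbounded orbits we find the highest finite-sample breakdown point at every sample. For algebraic parameter spaces we prove that equivariance gives a bound below 1 precisely when it excludes the constant functionals.

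## 1. Introduction

1.1. *Contents.* The remainder of this section recalls earlier work and describes the results. Definitions are collected in Section 2. Upper bounds, and functionals which reach them, are the subject of Section 3. The bounds involve an integer $r$ which is studied in Section 4. Section 5 is devoted to examples and Section 6 to the scope of the results.

1.2. *Previous work.* The breakdown point is due to Hampel (1971), and its finite-sample form to Donoho and Huber (1983). Sharp bounds for location, regression and scatter were found one problem at a time [see Donoho (1982), Rousseeuw (1984) and Davies (1987, 1993)]. Davies and Gather (2005) traced them to a common source. Suppose that the iterates of some transformation move all parameter values uniformly to infinity. Then no equivariant functional has a breakdown point above $(1-\Delta(P))/2$, where $\Delta(P)$ measures the degeneracy of $P$. This bound has been developed and applied by Davies and Gather (2007), Draisma, Kuhnt and Zwiernik (2013) and Müller (2013), who also gives lower bounds for trimmed estimators. A recent version for metric spaces is in Bonnet-Weill, Tacchi-Bénard and Zaupa (2026). For a different notion of breakdown, based on definability, Davies and Gather (2006) obtain the upper bound $(k-1)/k$ from a finite group of order $k$.

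As far as we know, attainability has been established only for particular models. Nor has there been a general answer when the hypothesis of Davies and Gather fails. It fails for affine equivariant location, where the bound 1/2 nevertheless holds, and for logistic regression, where 1 is attainable.

1.3. *Results.* Let $r$ be the least integer such that every bounded set of parameter values has $r$ translates with no common point. We prove the following.

- For proper and for algebraic actions on the sample space, the highest breakdown point at every $P$ with $\Delta(P)=0$ is $1-1/r$. Thus $1/2,2/3,3/4,\ldots$ and 1 are the only possible values (Theorem 3.4(a)).
- For isometric actions on the parameter space with unbounded orbits, the bound of Davies and Gather, with $\Delta$ defined by (2.3) below, is attained by one functional at all samples. The group may be arbitrary (Theorem 3.4(b)).
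- For algebraic parameter spaces $r$ is infinite only if there is a compact orbit (Theorem 4.2). For reductive homogeneous spaces $r$ is given by a criterion in linear algebra (Theorem 4.3).

Several ideas are borrowed. The upper bounds use the mixture argument of Davies and Gather. The construction selects almost disjoint concentrated parts of the data, as is done in list-decodable estimation [see Charikar, Steinhardt and Valiant (2017)]. The size required of a part increases with its degeneracy, as in the modified MAD of Davies and Gather (2005). The number $r$ is an analogue at infinity of the filling property of Jolissaint and Robertson (2000).

## 2. Definitions

Let $(\mathcal X,\mathcal B)$ be a sample space in which points are measurable, and let $\Theta$ be a nonempty parameter space with a pseudometric $D$. A group $G$ with unit $\iota$ acts on $\Theta$, and on $\mathcal X$ by measurable maps. We write $g\mu$ for the image of a measure $\mu$, $\|\mu\|$ for its mass and $\mu\wedge\nu$ for the largest measure below both $\mu$ and $\nu$.

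A *functional* $T$ assigns to each probability measure a nonempty subset of $\Theta$. It is *equivariant* if $T(gP)=gT(P)$ for all $g$ and $P$. Sets are allowed because ties can be unavoidable: no line shares the symmetries of an equilateral triangle. Breakdown is always judged by the worst member of the set. Single-valued functionals are treated in Section 3.4.

With $d(P,Q)=1-\|P\wedge Q\|$, the total variation metric, we put

$$\varepsilon^*(T,P)=\inf\Big\{\varepsilon\ge0:\bigcup_{d(P,Q)\le\varepsilon}T(Q)\text{ is unbounded}\Big\}.\tag{2.1}$$

Among the pseudometrics admitted by Davies and Gather (2005) this $d$ is the largest, so it gives the highest breakdown points. Our upper bounds therefore hold for all the others.

For a sample $\mathbf x_n$ with empirical measure $P_n$ we put $\operatorname{fsbp}(T,\mathbf x_n)=l/n$. Here $l\ge0$ is the least number such that the values of $T$ are unbounded over the samples which differ from $\mathbf x_n$ in at most $l$ places. In this definition $T$ need only be given on samples of size $n$. Both breakdown points are set to 1 if breakdown never occurs.

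We assume that $G$ carries a *length* $|g|\in[0,\infty)$. This means that $|g^{-1}|=|g|$, that $|gh|\le|g|+|h|$, and that

$$\bigcup_{|g|\le c}gB\quad\text{is bounded for every $c$ and every bounded }B\subset\Theta.\tag{2.2}$$

There are two standard cases.

(I) $G$ is any group acting by isometries, and $|g|=D(\theta_0,g\theta_0)$ for a fixed $\theta_0$.

(M) $G$ is a closed subgroup of $GL_N(\mathbb R)$ acting continuously, the bounded subsets of $\Theta$ are the relatively compact ones, and $|g|=\log\max(\|g\|,\|g^{-1}\|)$ in the operator norm.

A subgroup is *bounded* if the length is bounded on it. Let $G_E$ be the subgroup fixing every point of $E$. The *degeneracy* of a finite measure is

$$\Delta(\mu)=\sup\{\mu(E):E\in\mathcal B,\ G_E\text{ is unbounded}\},\qquad\sup\varnothing=0.\tag{2.3}$$

It is increasing in $\mu$, and $\Delta(g\mu)=\Delta(\mu)$. For the affine group in case (M) it is the largest mass of a hyperplane. It is never smaller than the quantity used by Davies and Gather (2005), and the two agree in their Sections 4.1–4.4.

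Finally, the *separation number* $r=r(G,\Theta)$ is the least $m$ such that for every bounded $B\subset\Theta$ there are $g_1,\ldots,g_m\in G$ with

$$g_1B\cap\cdots\cap g_mB=\varnothing.\tag{2.4}$$

If there is no such $m$, then $r=\infty$ and $1/r=0$. Clearly $r\ge2$.

## 3. The highest breakdown point

3.1. *Upper bounds.*

THEOREM 3.1. *Every equivariant $T$ satisfies, for all $P$ and $\mathbf x_n$,*

$$\varepsilon^*(T,P)\le1-1/r,\qquad\operatorname{fsbp}(T,\mathbf x_n)\le1-\lfloor n/r\rfloor/n.\tag{3.1}$$

*In case* (I), *if $G$ is unbounded, it also satisfies*

$$\varepsilon^*(T,P)\le\frac{1-\Delta(P)}2,\qquad\operatorname{fsbp}(T,\mathbf x_n)\le\frac1n\Big\lfloor\frac{n-n\Delta(P_n)+1}2\Big\rfloor.\tag{3.2}$$

PROOF. For (3.1) we may assume $r<\infty$. Suppose that the union $B$ in (2.1) is bounded for $\varepsilon=1-1/r$. Choose $g_1,\ldots,g_r$ as in (2.4) and put $Q=r^{-1}\sum_ig_iP$. Then $d(P,g_i^{-1}Q)\le1-1/r$, so $T(Q)\subset g_iB$ for all $i$. This is impossible. For a sample, take $r$ disjoint blocks of $\lfloor n/r\rfloor$ observations, apply $g_i$ to the $i$th block and argue in the same way.

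For (3.2) let $G_E$ be unbounded; the empty set is one such $E$. For $g\in G_E$ put

$$Q=P|_E+\tfrac12P|_{E^c}+\tfrac12g(P|_{E^c}).$$

Both $Q$ and $g^{-1}Q$ are within $(1-P(E))/2$ of $P$. If the corresponding union $B$ were bounded, then $B\cap gB\ne\varnothing$ would give $|g|\le2\sup_{\theta\in B}D(\theta_0,\theta)$ for all $g\in G_E$, a contradiction. For a sample with $m$ observations outside $E$, apply $g$ to $\lceil m/2\rceil$ of them. □

3.2. *Observations which determine a transformation.* The finite-sample results need no further assumption. For general distributions we call the action on $\mathcal X$ *regular* if $G$ is a topological group, the length is continuous, $\mathcal B$ is the Borel field, and one of the following holds.

(P) $\mathcal X$ is a $\sigma$-compact metric space, the action is continuous, and $\{g:gC\cap C\ne\varnothing\}$ is relatively compact for every compact $C$.

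(A) $G$ is a semialgebraic subgroup of $GL_N(\mathbb R)$, and $\mathcal X$ and the action on it are semialgebraic.

Semialgebraic means described by finitely many polynomial equations and inequalities. We use the standard properties of such sets as given in Bochnak, Coste and Roy (1998) and van den Dries (1998).

We treat two settings together. In the *finite-sample setting* the action is arbitrary, and $\mathcal M$ consists of the measures $n^{-1}\sum_{i=1}^l\delta_{x_i}$ with $0\le l\le n$. Powers of these measures are defined on all sets, so no question of measurability arises. In the *regular setting* the action is regular, and $\mathcal M$ consists of all measures of mass at most 1. In both, $\mathcal M$ is closed under $G$ and $\wedge$.

LEMMA 3.2. *In either setting there are an integer $b$, sets $\Omega_1\subset\Omega_2\subset\cdots\subset\mathcal X^b$ with $G$-invariant union $\Omega$, constants $c_j$ and a positive function $\eta$ on $(0,1)$ such that*

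(i) *if $\Omega_j\cap g\Omega_j\ne\varnothing$, then $|g|\le c_j$;*

(ii) *if $\mu\in\mathcal M$ and $\|\mu\|-\Delta(\mu)>\delta$, then $\mu^b(\Omega)\ge\eta(\delta)$.*

*In the regular setting the $\Omega_j$ are Borel sets and $\eta(\delta)=\delta^b$.*

PROOF. Under (P) take $b=1$ and an increasing sequence of compact sets with union $\mathcal X$.

Otherwise take $b=n$ in the finite-sample setting and $b=\dim G+1$ under (A). Choose one point in each orbit of $G$ on $\mathcal X^b$, and let $\sigma(z)$ be the point chosen in the orbit of $z$. Put

$$\rho(z)=\sup\{|g|:g\sigma(z)=z\},\qquad\Omega_j=\{z:\rho(z)\le j\}.$$

The supremum is over a coset of the stabilizer of $z$. Hence $\Omega$ is the invariant set of tuples with bounded stabilizer. If $z=h\sigma(z)$ and $gz$ both lie in $\Omega_j$, then $|h|\le j$ and $|gh|\le j$. This gives (i) with $c_j=2j$.

In the finite-sample setting, $\|\mu\|>\Delta(\mu)$ implies that the support $E$ of $\mu$ is nonempty and that $G_E$ is bounded. An $n$-tuple listing $E$, with repetitions if necessary, lies in $\Omega$. So (ii) holds with $\eta=n^{-n}$.

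Under (A), the representatives of a semialgebraic equivalence relation can be chosen so that $\sigma$ is semialgebraic [van den Dries (1998), Chapter 6]. Then $\{\rho>j\}$ is the projection of a relatively open subset of a semialgebraic set. It is therefore $\sigma$-compact, and $\Omega_j$ is Borel.

To prove (ii) under (A), let $H_i$ be the stabilizer of $(x_1,\ldots,x_i)$, with $H_0=G$. Let $A_i$ be the Borel set of $i$-tuples for which $H_i$ is bounded or $\dim H_i\le\dim G-i$. Take a tuple in $A_i$. If $H_i$ is bounded, every extension of the tuple lies in $A_{i+1}$. If $H_i$ is unbounded, so is its identity component $H_i^0$, which has finite index. The fixed set $E$ of $H_i^0$ then satisfies $\mu(E)\le\Delta(\mu)$, and $x_{i+1}\notin E$ implies $\dim H_{i+1}<\dim H_i$. By Fubini's theorem $\mu^{i+1}(A_{i+1})\ge\delta\mu^i(A_i)$. Since $A_b=\Omega$, (ii) follows. □

3.3. *Attaining the bounds.* For an integer $s\ge2$ we write

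$$\beta_s(\Delta)=1-\frac1s-\frac{s-1}2\,\Delta.\tag{3.3}$$

THEOREM 3.3. *Let $s$ be an integer with $2\le s\le r$. For every action and every $n$ there is an equivariant $T_s$ with*

$$\operatorname{fsbp}(T_s,\mathbf x_n)\ge\lceil n\beta_s(\Delta(P_n))\rceil/n\quad\text{for all }\mathbf x_n.$$

*For every regular action there is an equivariant $T_s$ with*

$$\varepsilon^*(T_s,P)\ge\beta_s(\Delta(P))\quad\text{for all }P.$$

PROOF. We work in either setting of Lemma 3.2. As $s-1<r$, there is a bounded $B_0\subset\Theta$ any $s-1$ translates of which have a common point. Enumerate all pairs $(\delta,j)$ with $\delta\in\{1/2,1/3,\ldots\}$ and $j\ge1$ as $(\delta_t,j_t)$, $t=1,2,\ldots$.

Let $Q\in\mathcal M$ be a probability measure. A *piece* of $Q$ is a triple $(\nu,g,t)$ with $\nu\in\mathcal M$, $\nu\le Q$ and $g\in G$, such that

$$\|\nu\|>\frac1s+(s-1)\Big(\frac{\Delta(\nu)}2+\delta_t\Big),\qquad\nu^b(\Omega\setminus g\Omega_{j_t})<\frac{\eta(\delta_t)}2.\tag{3.4}$$

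We call $t$ its *rank*. A piece $(\nu',g',t')$ is *apart from* $(\nu,g,t)$ if

$$\|\nu\wedge\nu'\|\le\Delta(\nu\wedge\nu')+\delta_t.\tag{3.5}$$

Select pieces $(\nu_i,g_i,t_i)$ successively. At each step take one of least rank among those which are apart from all pieces already selected, and stop when there is none. We call the resulting sequence a *run*.

We first show that a run has at most $s-1$ members. For $i<i'$, (3.5) and the monotonicity of $\Delta$ give

$$\|\nu_i\wedge\nu_{i'}\|\le\tfrac12(\Delta(\nu_i)+\Delta(\nu_{i'}))+\delta_{t_i}.$$

Suppose $s$ pieces had been selected, and let $f_i=d\nu_i/dQ$. Then

$$1\ge\max_if_i\ge\sum_if_i-\sum_{i<i'}\min(f_i,f_{i'}).$$

Integrating and using (3.4), we obtain the contradiction

$$1\ge\sum_{i=1}^s\Big[\|\nu_i\|-(s-1)\Big(\frac{\Delta(\nu_i)}2+\delta_{t_i}\Big)\Big]>1.$$

It follows that runs exist and that

$$T_s(Q)=\bigcup_{\text{runs}}\ \bigcap_ig_iB_0\tag{3.6}$$

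is nonempty. An empty run contributes $\Theta$. The map $(\nu,g,t)\mapsto(h\nu,hg,t)$ carries the runs of $Q$ onto those of $hQ$, so $T_s$ is equivariant.

Now fix a probability measure $P\in\mathcal M$ and $0\le\varepsilon<\beta_s(\Delta(P))$. Choosing first $\delta$ and then $j$, we find $t$ with

$$1-\varepsilon>\frac1s+(s-1)\Big(\frac{\Delta(P)}2+\delta_t\Big),\qquad P^b(\Omega\setminus\Omega_{j_t})<\frac{\eta(\delta_t)}2.\tag{3.7}$$

Then choose $J\ge\max_{u\le t}j_u$ with

$$P^b(\Omega\setminus\Omega_J)<\min_{u\le t}\eta(\delta_u)/2.\tag{3.8}$$

Let $d(P,Q)\le\varepsilon$ and consider any run of $Q$. By (3.7), $(P\wedge Q,\iota,t)$ is a piece of $Q$. As the run has stopped, this piece fails to be apart from some member. Let $(\nu,g,u)$ be the first such member. Our piece was eligible when this member was selected, so $u\le t$.

Put $\mu=P\wedge Q\wedge\nu$. The failure of (3.5) and Lemma 3.2(ii) give $\mu^b(\Omega)\ge\eta(\delta_u)$. On the other hand $\mu\le\nu$ and $\mu\le P$, so (3.4) and (3.8) give

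$$\mu^b(\Omega\setminus g\Omega_J)<\eta(\delta_u)/2,\qquad\mu^b(\Omega\setminus\Omega_J)<\eta(\delta_u)/2.$$

Therefore $\Omega_J\cap g\Omega_J\ne\varnothing$, and $|g|\le c_J$. This holds for some member of every run, so

$$T_s(Q)\subset\bigcup_{|g|\le c_J}gB_0.$$

The right side does not depend on $Q$, and it is bounded by (2.2). Replacing $l$ observations moves $P_n$ by at most $l/n$, so both assertions follow. □

THEOREM 3.4. (a) *If the action is regular and $\Delta(P)=0$, then*

$$\sup\{\varepsilon^*(T,P):T\text{ equivariant}\}=1-1/r.$$

*If $r<\infty$, one functional attains this value at all such $P$. For an arbitrary action, the highest finite-sample breakdown point at a sample with $\Delta(P_n)=0$ is $1-\lfloor n/r\rfloor/n$.*

(b) *In case* (I) *with $G$ unbounded, one equivariant functional attains the finite-sample bound in* (3.2) *at every sample of size $n$. If the action is regular, one equivariant functional attains $(1-\Delta(P))/2$ at every $P$.*

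PROOF. Combine Theorems 3.1 and 3.3. For (a) take $s=r$, or let $s\to\infty$ if $r=\infty$; for samples $s=n+1$ then suffices. For (b) take $s=2$. □

Under (P) all distributions and all samples have $\Delta=0$, so part (a) applies without exception.

3.4. *Single values, efficiency and rounding.* Suppose that only $\iota$ leaves $Q$ invariant. We may then select one point of $T_s(Q)$ and transport it along the orbit of $Q$. This cannot lower the breakdown point, and for the translation group it makes $T_s$ single valued everywhere.

In case (I), suppose that $\Theta$ is a complete CAT(0) space, such as a Euclidean space or the positive definite matrices with their invariant Riemannian metric. Every nonempty bounded set then has a unique circumcenter [Bridson and Haefliger (1999), Proposition II.2.7]. The proof of Theorem 3.3 with $\varepsilon=0$ shows that $T_2(Q)$ is bounded whenever $\Delta(Q)<1$. Its circumcenter is a single-valued equivariant functional on these $Q$. It attains (3.2), because $d(P,Q)<(1-\Delta(P))/2$ implies $\Delta(Q)<1$.

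The highest breakdown point can be combined with the asymptotic behavior of any strongly consistent equivariant estimator.

PROPOSITION 3.5. *Let the action be regular and $\Delta(P_0)=0$. Let $T_0$ be equivariant and $B_1$ bounded. Suppose that, when sampling from $P_0$, almost surely $T_0(P_n)\subset B_1$ for all large $n$. Then there is an equivariant $T$ which satisfies the bounds of Theorem 3.3 and for which, almost surely, $T(P_n)=T_0(P_n)$ for all large $n$.*

PROOF. By Lemma 3.2, $P_0^b(\Omega)=1$. Put $\kappa=s^{-b}/2$, choose $j$ with $P_0^b(\Omega_j)>1-\kappa$, and let

$$\mathcal A=\{Q:Q^b(\Omega_j)>1-\kappa,\ T_0(Q)\subset B_1\}.$$

Set $T=T_0$ on $G\mathcal A$ and $T=T_s$ elsewhere. By the strong law for U-statistics, almost surely $P_n\in\mathcal A$ for large $n$.

Given $P$, choose $J\ge j$ with $P^b(\Omega\setminus\Omega_J)<\kappa$. Suppose $Q\in g\mathcal A$ and $d(P,Q)<1-1/s$. Then $(P\wedge Q)^b(g\Omega_j)>s^{-b}-\kappa=\kappa$, so $g\Omega_j$ meets $\Omega_J$. Hence $T(Q)\subset gB_1$ with $|g|\le c_J$. □

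Total variation makes no allowance for rounding errors, a point stressed in the rejoinder to Davies and Gather (2005). The functional (3.6) tolerates them.

PROPOSITION 3.6. *Assume* (A) *and* (M). *Let $\mathcal X$ be open in $\mathbb R^k$, let $P$ have a density and $\Delta(P)=0$, and let $\varepsilon<1-1/s$. Then $P$ has a weak neighborhood $\mathcal U$ such that the union of the $T_s(Q)$, over all $P'\in\mathcal U$ and all $Q$ with $d(P',Q)\le\varepsilon$, is bounded.*

PROOF. The bound in the proof of Theorem 3.3 uses $P$ only through the strict inequalities (3.7) and (3.8). The sets $\Omega$ and $\Omega_j$ are now semialgebraic, so their boundaries are $P^b$-null. Their masses under $(P')^b$ are therefore weakly continuous at $P$. If $G_E$ is unbounded, then $E^b$ misses $\Omega$. Hence $\Delta(P')^b\le1-(P')^b(\Omega)$, which tends to 0 as $P'\to P$. So (3.7) and (3.8) persist near $P$. □

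## 4. The separation number

4.1. *Algebraic parameter spaces.* In this section we are in case (M). The group is semialgebraic, and it acts continuously and semialgebraically on a locally closed semialgebraic set $\Theta$.

Such a group has a connected triangular subgroup $R$, the product of the identity component of a split torus and a unipotent group, with $G/R$ compact [Borel and Tits (1965)]. There is thus a chain $\{\iota\}=R_0\subset\cdots\subset R_l=R$ in which $R_{i-1}$ is normal in $R_i$ and $R_i=\lambda_i(\mathbb R)R_{i-1}$. Each $\lambda_i(t)$ is a one-parameter group which is semialgebraic in $t$ or in $e^t$. We need the following known fixed point property.

LEMMA 4.1. *The closure of a relatively compact orbit of $\lambda_i$ contains a fixed point of $\lambda_i$. Every nonempty compact $R$-invariant set contains a fixed point of $R$.*

PROOF. A bounded semialgebraic curve has a limit, and $\lim_{t\to\infty}\lambda_i(t)\theta$ is fixed by $\lambda_i$. The fixed points of $R_{i-1}$ in a compact invariant set form a compact $\lambda_i$-invariant set. The second assertion follows by induction. □

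THEOREM 4.2. *The separation number is infinite if and only if $G$ has a compact orbit in $\Theta$.*

PROOF. A compact orbit is a bounded invariant set, so (2.4) never holds for it.

Suppose there is no compact orbit. Then $R$ has no fixed point, because $G/R$ is compact. Let $\Theta_i$ be the fixed set of $R_i$. We show that there is an $m_i$ such that every compact set disjoint from $\Theta_i$ has $m_i$ translates with empty intersection. For $i=0$ the set is empty and $m_0=1$. The case $i=l$ is the assertion.

For the induction step put $U=\Theta_{i-1}\setminus\Theta_i$. This locally closed semialgebraic set is $\lambda_i$-invariant and contains no fixed point of $\lambda_i$. Define on it

$$\varphi(\theta)=\|\theta\|+1/\operatorname{dist}(\theta,\overline U\setminus U),$$

where the closure is taken in the ambient Euclidean space and the second term is omitted if $U$ is closed there. The sets $U_c=\{\varphi\le c\}$ are compact. The number of components in a semialgebraic family of sets is bounded. So there is an $L$, independent of $\theta$ and $c$, such that each set

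$$\{t\in\mathbb R:\lambda_i(t)\theta\in U_c\},\qquad\theta\in U,$$

is a union of at most $L$ intervals.

For fixed $c$ the lengths of these intervals are less than some $\tau(c)<\infty$. Otherwise the points $\lambda_i(t)\theta$ at the centers of longer and longer intervals would accumulate at a point whose whole orbit lies in $U_c$. By Lemma 4.1 there would then be a fixed point in $U$.

Let $B$ be compact and disjoint from $\Theta_i$, and choose $c$ with $B\cap\Theta_{i-1}\subset U_c$. The compact set

$$B'=\bigcap_{j=0}^L\lambda_i(-j\tau(c))B$$

is disjoint from $\Theta_{i-1}$, since a point of both would give $L+1$ distinct intervals. Applying the induction hypothesis to $B'$ gives $m_i=(L+1)m_{i-1}$. □

A compact orbit is itself a constant equivariant functional with breakdown point 1. Thus, for algebraic parameter spaces, a group which excludes all bounded constant functionals yields the bound $1-1/r<1$ at every distribution.

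4.2. *Homogeneous parameter spaces.* Let $H\subset G\subset GL_N(\mathbb R)$ be semialgebraic groups closed under transposition, and let $\Theta=G/H$. Put $K=G\cap O(N)$. Let $\mathfrak p$ and $\mathfrak q$ be the spaces of symmetric matrices in the Lie algebras of $G$ and $H$. We use the Cartan decompositions $G=\exp(\mathfrak p)K$ and $H=\exp(\mathfrak q)(H\cap K)$ [Mostow (1955)], and the Iwasawa decomposition $G=RK$.

THEOREM 4.3. *Let $m\ge1$. Then $r>m+1$ if and only if for all $v_1,\ldots,v_m\in\mathfrak p$ there is a $u\in K$ with $u^{-1}v_iu\in\mathfrak q$ for every $i$.*

For $m=1$ the condition says that $G$ and $H$ have equal real rank. This case is the criterion of Kobayashi (1989) for the Calabi–Markus phenomenon. In particular, $r=2$ exactly when the real ranks differ.

PROOF. Suppose the condition holds, and put $B=KH/H$. Given $g_i=\exp(v_i)k_i$ with $k_i\in K$, write $v_i=uw_iu^{-1}$ with $w_i\in\mathfrak q$. Then $g_i^{-1}u\exp(w_i)\in K$. So $uH$ lies in $B\cap g_1B\cap\cdots\cap g_mB$, and any $m+1$ translates of $B$ meet.

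Conversely, suppose that any $m+1$ translates of $CH/H$ meet, where $C\subset G$ is compact. Let $G$ act on $S=\exp\mathfrak p$ by $g\cdot x=gxg^t$, and put $Y=H\cdot I=\exp\mathfrak q$. Define

$$Z=\{(a\cdot y_0,\ldots,a\cdot y_m):a\in G,\ y_i\in Y\},\qquad C'=(C\cdot I)^{m+1}.$$

Given $g_0,\ldots,g_m$, there are $a\in G$ and $h_i\in H$ with $ah_i\in g_iC$. Hence $Z$ meets every translate of $C'$ under $G^{m+1}$.

We claim that $Z$ has interior points in $S^{m+1}$. If not, this semialgebraic set has smaller dimension, and some nonzero polynomial function $f$ on $S^{m+1}$ vanishes on it. The translates of $f$ under $R^{m+1}$ span a finite-dimensional space $W$, and each translate has a zero in the compact set $C'$. So does every element in the closure of the orbit of $f$ in the projective space of $W$. By Lemma 4.1 this closure contains a fixed point $[f_0]$. The zero set of $f_0$ is nonempty and invariant under the transitive group $R^{m+1}$. Thus $f_0=0$, a contradiction.

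The set $Z$ is invariant under the diagonal action of $G$, so its interior meets $\{I\}\times S^m$. As $H$ is transitive on $Y$, the section of $Z$ at $I$ is $K\cdot Y^m$. Taking logarithms, we see that $\operatorname{Ad}(K)\mathfrak q^m$ has interior points in $\mathfrak p^m$. This set is closed, and it remains to prove that it is dense.

Let $K_{\mathbb C}$ be the complexification of $K$. The set $\operatorname{Ad}(K_{\mathbb C})\mathfrak q_{\mathbb C}^m$ is constructible and Zariski dense in $\mathfrak p_{\mathbb C}^m$. It therefore contains a nonempty Zariski open set, and hence a dense subset of $\mathfrak p^m$. Let $v$ belong to this subset and let $O=\operatorname{Ad}(K_{\mathbb C})v$.

For $w=(a_j+\mathrm ib_j)_{j\le m}$ with $a_j,b_j\in\mathfrak p$, put $M(w)=\sum_j[a_j,b_j]$. For $\xi$ in the Lie algebra of $K$ we have, in the Frobenius norm,

$$\frac d{dt}\Big|_{t=0}\|\operatorname{Ad}(e^{\mathrm it\xi})w\|^2=4\operatorname{tr}(\xi M(w)).\tag{4.1}$$

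The theorem of Kempf and Ness (1979) states that an orbit containing a critical point of the norm is closed, and that its critical points form one $K$-orbit. It applies to $O$ because $M(v)=0$.

Choose $w$ of least norm in the nonempty closed set $O\cap\mathfrak q_{\mathbb C}^m$. The skew-symmetric matrix $\xi=M(w)$ lies in the Lie algebra of $H$, so $\operatorname{Ad}(e^{\mathrm it\xi})$ preserves this set. By (4.1), $\operatorname{tr}\xi^2=0$, and so $M(w)=0$. Hence $w\in\operatorname{Ad}(K)v$. In particular $w$ is real, and $v\in\operatorname{Ad}(K)\mathfrak q^m$. □

## 5. Examples

5.1. *Location, scatter, regression and time series.* The actions in Sections 4.1–4.4 of Davies and Gather (2005) are isometric. For time series we restrict $\Theta$ to the spectral distributions at finite distance from a given one. By Theorem 3.4(b) the finite-sample bound is attained at every sample in all four problems. In the first three the bound $(1-\Delta(P))/2$ is also attained at every distribution.

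The theorem applies equally to structured scatter matrices under a semialgebraic subgroup of the affine group with unbounded orbits. It gives the exact value for Kronecker product models, and for the Gaussian graphical models for which Draisma, Kuhnt and Zwiernik (2013) derived upper bounds.

5.2. *Lines and flats.* Let $\Theta$ consist of the $j$-dimensional affine subspaces of $\mathbb R^k$, $0\le j<k$. A set of flats is relatively compact if all its members meet some fixed ball. Breakdown therefore means that the fitted flat is carried arbitrarily far from the good data. Let $G$ be the translation, Euclidean or affine group.

Any $j+1$ points lie on a flat, so any $j+1$ translates of the set of flats through 0 meet. Now let $a_1,\ldots,a_{j+2}$ be affinely independent. Affine independence is an open condition, so for large $\lambda$ no flat meets all the balls of a given radius around the points $\lambda a_i$. Thus $r=j+2$, and the highest breakdown point is

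$$(j+1)/(j+2).$$

This holds at every $P$ for the first two groups, and at every $P$ giving no mass to hyperplanes for the third. All finite values of $r$ occur, and under translations the optimum is attained by a single-valued functional.

For the Euclidean group there is a simple optimal estimator. Put $h=\lfloor n/r\rfloor+1$. Remove $h$ observations of least diameter, and repeat this while at least $h$ remain. At most $j+1$ sets are removed. Take any flat through their means.

If $h$ original observations survive contamination, then some removed set contains one of them. The first such set has a diameter no larger than that of the original sample, so its mean stays bounded. The finite-sample breakdown point is therefore $1-\lfloor n/r\rfloor/n$.

5.3. *Independent components.* Let $G=GL_k(\mathbb R)$ act on $\mathbb R^k$, $k\ge2$. A mixing matrix is defined up to the order and scale of its columns. So $\Theta=G/H$, where $H$ is the group of monomial matrices. Breakdown means that the normalized columns approach linear dependence.

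Here $\mathfrak q$ consists of the diagonal matrices. One symmetric matrix can be diagonalized orthogonally, but two noncommuting ones cannot be diagonalized simultaneously. Theorem 4.3 gives $r=3$. The highest breakdown point at any distribution with a density is 2/3.

More generally, for $G=GL_k(\mathbb R)$ and any $H$ as in Section 4.2, only the values 1/2, 2/3 and 1 occur at such distributions. Indeed, $\operatorname{diag}(2,4,\ldots,2^k)$ and the matrix of ones generate the Lie algebra of $G$. If $r>3$, Theorem 4.3 forces $\dim H=\dim G$, and then $\Theta$ is finite.

5.4. *Logistic regression.* Let $G$ be generated by the affine transformations of the covariates $x\in\mathbb R^k$ and the interchange of the two responses. Suppose that the covariates have a density, and write the linear predictor as $\theta_0+x^t\tilde\theta$.

If $\Theta=\mathbb R^{k+1}$, then 0 is a fixed point and the highest breakdown point is 1, as Davies and Gather observed. If the parameter is the separating hyperplane, it is $k/(k+1)$ by Section 5.2. If $\Theta=\{\tilde\theta\ne0\}$, so that implosion of the slope counts as breakdown, a large dilation moves any compact set off itself. The value is then 1/2.

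5.5. *Degenerate distributions.* The term in $\Delta$ in (3.3) cannot be improved. Let $a\in G=\mathbb R^k$, $k\ge2$, act on regression data by $(x,y)\mapsto(x,y+x^ta)$, and by translation on the space $\Theta$ of hyperplanes in $\mathbb R^k$. Then $r=k+1$.

Take affinely independent $a_1,\ldots,a_r$. Let $P_{ij}$ be standard normal on $(a_i-a_j)^\perp\times\mathbb R$, and let $P_0$ be standard normal on $\mathbb R^{k+1}$. For $0\le\Delta\le1/\binom r2$ put $\alpha=1-\binom r2\Delta$ and $g_i=\lambda a_i$, and define

$$P=\alpha P_0+\Delta\sum_{i<j}P_{ij},\qquad Q=\frac\alpha r\sum_ig_iP_0+\Delta\sum_{i<j}g_iP_{ij}.$$

Then $\Delta(P)=\Delta$. As $g_iP_{ij}=g_jP_{ij}$, we have for every $i$

$$\|Q\wedge g_iP\|\ge\alpha/r+(r-1)\Delta=1-\beta_r(\Delta).$$

Letting $\lambda\to\infty$ in the argument of Theorem 3.1 shows that the highest breakdown point at $P$ is exactly $\beta_r(\Delta)$.

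5.6. *Two nonalgebraic actions.* Let $\mathbb Z$ act on the circle by an irrational rotation and on $\Theta=\mathbb R$ by translation. Then $r=2$ and $\Delta=0$. The uniform distribution is invariant, so every equivariant functional is unbounded there. Some regularity is therefore needed for general distributions.

The noncompact space of lattices $SL_2(\mathbb R)/SL_2(\mathbb Z)$ is a single orbit and carries an invariant probability measure. Any $m$ translates of a compact set of measure greater than $1-1/m$ meet, so $r=\infty$. Thus Theorem 4.2 does not extend to all continuous actions.

## 6. Final remarks

The bound 1/2 is often explained by saying that the good data must be in the majority. That explanation is valid when two distant copies of the data make incompatible demands on the parameter, which is the case $r=2$. In general one parameter value can accommodate $r-1$ copies, and the good data need only make up more than a fraction $1/r$. This confirms the view of Davies and Gather that it is the group which produces the bound.

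It also supports their caution about what a breakdown point says. A line fitted with breakdown point 2/3 stays near the good data, but nothing is promised about its direction.

The results have limits. When the action on $\Theta$ is not isometric and $\Delta(P)>0$, Theorems 3.1 and 3.3 give bounds which need not coincide. For finite $r$ and samples with $n\Delta(P_n)$ bounded, the gap is of order $1/n$. For metrics weaker than total variation the upper bounds remain valid but need not be sharp. Finally, (3.6) establishes existence, and we make no claim about its measurability, continuity or cost of computation.
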